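\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{stmaryrd}

\newcommand{\brk}[1]{\llbracket #1\rrbracket}
\newcommand{\M}{{\cal M}}
\newcommand{\sett}{{\cal T}}
\newcommand{\tutte}{{\bf T}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\proofstart}{\noindent{\em Proof}.\quad}
\newcommand{\proofof}[1]{\noindent{\em Proof of Theorem~\ref{#1}}.\quad}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}

\begin{document}
\baselineskip 0.6cm

\title{Proving the symmetry of weight polynomials of tiered trees
by exchanging two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it tiered tree} is a tree on $\{1,2,\ldots,n\}$ whose vertices are placed
in tiers so that the larger end of each edge lies in the higher tier.
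Let $P_p(q)$ be the weight polynomial of the tiered trees with tier sizes
$p=(p_1,\ldots,p_m)$. Dong and Yan gave an elementary proof that $P_p(q)$ is
symmetric in $p_1,\ldots,p_m$. They deduced it from a stronger identity,
which concerns the Tutte polynomials of the unions of an arbitrary graph $H$
with complete tiered graphs. In this article we prove their identity in a few
lines. One application of deletion and contraction shows that neither side
depends on the linear order of the vertices, and reversing that order turns
one side into the other. The argument also applies to the two-variable Tutte
polynomial.
\end{abstract}

\section{Introduction}

\subsection{Tiered graphs}

Write $\brk{n}=\{1,2,\ldots,n\}$, and let $U$ be a finite set of positive
integers. A {\it tiered graph} on $U$ with $m\ge 2$ tiers consists of a simple
graph with vertex set $U$ and a surjection $t:U\to\brk{m}$ such that
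$t(u)<t(v)$ for every edge $uv$ with $u<v$. Tiered graphs that are trees,
called {\it tiered trees}, were introduced by Dugan, Glennon, Gunnells and
Steingr\'imsson \cite{DGGS}. Those with two tiers are Postnikov's
intransitive trees \cite{Pos}.

For an ordered partition $p=(p_1,\ldots,p_m)$ of $|U|$, let $\M_{U,p}$ be the
set of maps $t:U\to\brk{m}$ with $|t^{-1}(i)|=p_i$ for all $i$. We abbreviate
$\M_{\brk{n},p}$ to $\M_p$. Given $t\in\M_{U,p}$ and any linear order $\prec$
on $U$, let $K(\prec,t)$ be the simple graph on $U$ with edge set
$$
\{uv:\ u\prec v \mbox{ and } t(u)<t(v)\}.
$$
For the usual order, $K(t)=K(<,t)$ is the {\it complete tiered graph} of $t$.
The tiered trees with map $t$ are exactly the spanning trees of $K(t)$.

All other graphs are finite and may have loops and parallel edges. If
$V(K)\subseteq V(H)$, then $H\cup K$ is obtained from $H$ by adding the edges
of $K$ as new edges. The graphs $G\backslash e$ and $G/e$ result from deleting
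and contracting an edge $e$, all other edges being kept.

\subsection{Identities on weight polynomials}

The {\it weight} $w(T)$ of a tiered tree $T$ is defined recursively
\cite{DGGS}. A single vertex has weight $0$. Otherwise, let $v$ be the
smallest vertex of $T$, let $T_1,\ldots,T_\ell$ be the components of $T-v$,
and let $u_i$ be the neighbour of $v$ in $T_i$. Then
$$
w(T)=\sum_{i=1}^{\ell}\bigl(w_i+w(T_i)\bigr),\qquad
w_i=|\{u\in V(T_i):\ u<u_i,\ t(u)>t(v)\}|.
$$
Let $\sett_p$ be the set of tiered trees on $\brk{n}$ whose map lies in
$\M_p$, trees with different maps being distinct, and put
$P_p(q)=\sum_{T\in\sett_p}q^{w(T)}$.

The next two identities were obtained in \cite{DGGS} from geometric results
of Gunnells, Letellier and Rodriguez Villegas \cite{GLR}. The problem of
proving the first one by elementary means was also raised in \cite{DGGS}.

\begin{theo}[\cite{DGGS}]\label{th-sym}
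The polynomial $P_p(q)$ is unchanged when the parts of $p$ are permuted.
\end{theo}

\begin{theo}[\cite{DGGS}]\label{th-three}
If $p_1,p_2\ge 1$, then $P_{(1,p_1,p_2)}(q)=P_{(p_1+1,p_2+1)}(q)$.
\end{theo}

Dong and Yan \cite{DY} found elementary proofs of both. Recently Dong, Yan
and Zhang \cite[Theorem 12, Corollaries 13 and 15]{DYZ} gave short proofs by
generating functions. They recover a formula of \cite{GLR} which expresses
the exponential generating function of the $P_p(q)$ as the logarithm of a
series of Rogers--Szeg\H{o} polynomials.

\subsection{An extension of Theorem~\ref{th-sym}}

For a graph $G=(V,E)$, define
\begin{equation}\label{eq-tau}
\tau(G)=\sum_{\substack{A\subseteq E\\ (V,A)\ {\rm connected}}}
(y-1)^{|A|-|V|+1}.
\end{equation}
If $G$ is connected, this is the usual subset expansion of $\tutte_G(1,y)$,
where $\tutte_G(x,y)$ is the Tutte polynomial \cite{Tut47,Tut54}. If $G$ is
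disconnected, then $\tau(G)=0$. The main theorem of \cite{DY}, from which
Theorem~\ref{th-sym} is derived there, can thus be written as follows.

\begin{theo}[{\cite[Theorem 1.3]{DY}}]\label{th-main}
Let $H$ be any graph, let $U\subseteq V(H)$ be a set of positive integers,
and let $(p_1,p_2)$ be an ordered partition of $|U|$. Then
\begin{equation}\label{eq-main}
\sum_{t\in\M_{U,(p_1,p_2)}}\tau(H\cup K(t))
=\sum_{t\in\M_{U,(p_2,p_1)}}\tau(H\cup K(t)).
\end{equation}
\end{theo}

For example, let $V(H)=U=\brk{3}$ and let $H$ have the single edge $\{1,2\}$.
Writing each map $t$ as a word, the maps $122,212,221$ contribute $y+1,1,0$,
while $112,121,211$ contribute $y+2,0,0$. So the two sides agree, but not
term by term.

The proof in \cite{DY} constructs a dual of every forest with two tiers,
extends this to a bijection on spanning trees, and compares external
activities under two different edge orders. The generating function argument
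of \cite{DYZ} treats $P_p(q)$ only and does not involve $H$. We obtain
Theorem~\ref{th-main} at once from the following statement, whose proof needs
no spanning trees, activities, power series or $q$-binomial identities.

\begin{theo}\label{th-order}
Let $H$ be any graph, let $U\subseteq V(H)$, and let $p$ be an ordered
partition of $|U|$. Then
$$
S_p(\prec)=\sum_{t\in\M_{U,p}}\tau(H\cup K(\prec,t))
$$
has the same value for all linear orders $\prec$ on $U$.
\end{theo}

The ingredients have the following sources. Exchanging consecutive elements
is the device by which Tutte \cite{Tut54} showed that his expansion is
independent of the order of the edges; we apply it to the vertices. Deletion
and contraction of the edge between two consecutive vertices appears in
\cite[Lemma 5.1]{DY}, where it serves only for Theorem~\ref{th-three}.
Reversing the order while interchanging the tiers is the operation that
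\cite{DY} performs on each component to define dual graphs. What is added
here is Theorem~\ref{th-order}, which allows this operation to be performed
on all of $U$ at once, with $H$ left in place.

The rest of the article has three parts.
\begin{itemize}
\item Section~\ref{sec-pre} recalls two known properties of $\tau$, with proofs.
\item Section~\ref{sec-main} proves Theorems~\ref{th-order} and \ref{th-main},
using only the first of these properties, and then deduces
Theorem~\ref{th-sym}.
\item Section~\ref{sec-three} derives Theorem~\ref{th-three}.
\end{itemize}

\section{Preliminaries on Tutte polynomials}\label{sec-pre}

For every edge $e$ of $G$ that is not a loop,
\begin{equation}\label{eq-dc}
\tau(G)=\tau(G\backslash e)+\tau(G/e).
\end{equation}
Indeed, the sets $A$ in (\ref{eq-tau}) that avoid $e$ give
$\tau(G\backslash e)$, and those that contain $e$ give $\tau(G/e)$.

The second property is needed only to translate statements about $\tau$ into
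statements about $P_p(q)$. It follows from \cite[Theorem 2.9]{DGGS}, which
identifies $w(T)$ with an external activity. For completeness we include a
direct proof, by a decomposition due to Gessel and Wang \cite{GW} and
Gessel \cite{Ges}.

\begin{lem}[\cite{DGGS}]\label{le-link}
$P_p(y)=\sum_{t\in\M_p}\tau(K(t))$.
\end{lem}

\proofstart
Fix $t$. For non-empty $B\subseteq\brk{n}$, let $K_B$ be the subgraph of
$K(t)$ induced by $B$, and let $f(B)$ be the sum of $y^{w(T)}$ over its
spanning trees $T$. We show that $f(B)=\tau(K_B)$ by induction on $|B|$. Both
equal $1$ if $|B|=1$.

Otherwise let $v=\min B$. Classify the connected spanning subgraphs of $K_B$
by the vertex sets $B_1,\ldots,B_\ell$ of the components left after deleting
$v$, and let $d_i=|\{u\in B_i: t(u)>t(v)\}|$. A tree joins $v$ to one of these
$d_i$ vertices, giving $w_i=0,1,\ldots,d_i-1$ in turn. A general connected
subgraph joins $v$ to any $j\ge1$ of them. So the class contributes
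$$
\prod_{i=1}^{\ell} f(B_i)\sum_{j=0}^{d_i-1}y^j
\qquad\mbox{and}\qquad
\prod_{i=1}^{\ell}\tau(K_{B_i})\sum_{j=1}^{d_i}\binom{d_i}{j}(y-1)^{j-1}
$$
to $f(B)$ and $\tau(K_B)$ respectively. Both inner sums equal
$(y^{d_i}-1)/(y-1)$, which completes the induction. Now take $B=\brk{n}$ and
sum over $t$.
\proofend

\section{A proof of Theorem~\ref{th-main} by exchanging two vertices}
\label{sec-main}

\proofof{th-order}
It suffices to compare two orders $\prec$ and $\prec'$ that differ by the
exchange of two consecutive vertices $a\prec b$. The graphs $K(\prec,t)$ and
$K(\prec',t)$ can differ only in the edge $ab$, which belongs to the first if
and only if $t(a)<t(b)$, and to the second if and only if $t(a)>t(b)$. Let
$L_t$ be their common part, and let $N_t$ be obtained from $H\cup L_t$ by
identifying $a$ with $b$, keeping all edges. By (\ref{eq-dc}), adding an edge
$ab$ to $H\cup L_t$ increases $\tau$ by $\tau(N_t)$. Hence
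\begin{equation}\label{eq-diff}
S_p(\prec)-S_p(\prec')=\sum_{t\in\M_{U,p}}\sgn\bigl(t(b)-t(a)\bigr)\,\tau(N_t).
\end{equation}
Now interchange the values $t(a)$ and $t(b)$. As no vertex lies between $a$
and $b$, the only effect on $L_t$ is that $a$ and $b$ trade neighbourhoods.
So $N_t$ stays the same while the sign is reversed, and the terms of
(\ref{eq-diff}) cancel in pairs.
\proofend

\proofof{th-main}
We have $K(<,t)=K(>,3-t)$, and $t\mapsto 3-t$ maps $\M_{U,(p_1,p_2)}$
bijectively onto $\M_{U,(p_2,p_1)}$. Together with Theorem~\ref{th-order},
this gives
$$
S_{(p_1,p_2)}(<)=S_{(p_2,p_1)}(>)=S_{(p_2,p_1)}(<),
$$
which is (\ref{eq-main}).
\proofend

Theorem~\ref{th-sym} follows as in \cite{DY}, by absorbing all but two tiers
into $H$.
\medskip

\proofof{th-sym}
It is enough to show that $P_p=P_{p'}$ when $p'$ arises from $p$ by
interchanging $p_r$ and $p_{r+1}$. Fix the tiers $t^{-1}(i)$ for
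$i\ne r,r+1$, and let $U$ be the set of remaining vertices. Let $H$ be the
spanning subgraph of $K(t)$ formed by the edges with at least one end outside
$U$. It does not depend on how $U$ is divided between tiers $r$ and $r+1$,
since every other tier lies below both or above both. As
$K(t)=H\cup K(t|_U-r+1)$, Theorem~\ref{th-main} shows that the maps with these
fixed tiers contribute equally to $\sum_{t\in\M_p}\tau(K(t))$ and to
$\sum_{t\in\M_{p'}}\tau(K(t))$. Sum over the choices of the fixed tiers and
apply Lemma~\ref{le-link}.
\proofend

\begin{rem}{\rm
The proofs of Theorems~\ref{th-order} and \ref{th-main} work for any graph
invariant satisfying (\ref{eq-dc}). One such invariant is
$$
(x-1)^{c(E)-1}\,\tutte_G(x,y)
=\sum_{A\subseteq E}(x-1)^{c(A)-1}(y-1)^{|A|-|V|+c(A)},
$$
where $c(A)$ is the number of components of $(V,A)$. At $x=1$ it reduces to
$\tau(G)$. In particular, if $H$ is connected, then (\ref{eq-main}) holds with
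$\tau$ replaced by the full Tutte polynomial.}
\end{rem}

\section{A proof of Theorem~\ref{th-three} by telescoping}\label{sec-three}

For completeness we also prove Theorem~\ref{th-three}. The argument is that of
\cite[Section 5]{DY}, with their count of runs of consecutive integers
replaced by a telescoping sum.
\medskip

\proofof{th-three}
Let $n=p_1+p_2$ and $\M=\M_{(p_1+1,p_2+1)}$. If $t\in\M$ and $K(t)$ is
connected, then $t(1)=1$ and $t(n+2)=2$, because otherwise vertex $1$ or
vertex $n+2$ is isolated. Hence Lemma~\ref{le-link} gives
\begin{align*}
P_{(p_1+1,p_2+1)}(y)
&=\sum_{t\in\M}\bigl(t(n+2)-t(1)\bigr)\,\tau(K(t))\\
&=\sum_{r=1}^{n+1}\sum_{t\in\M}\bigl(t(r+1)-t(r)\bigr)\,\tau(K(t)).
\end{align*}
For fixed $r$, pair each $t$ having $t(r)=1$ and $t(r+1)=2$ with the map $t'$
in which these two values are interchanged. Let $e$ be the edge of $K(t)$
joining $r$ and $r+1$. Then $K(t')\cong K(t)\backslash e$, so by
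(\ref{eq-dc}) the pair contributes $\tau(K(t)/e)$.

The new vertex of $K(t)/e$ is joined once to each smaller vertex of the lower
tier and once to each larger vertex of the upper tier. Call it $r$, place it
in a new middle tier, and decrease the labels above $r+1$ by one. This turns
$K(t)/e$ into $K(s)$ for a map $s\in\M_{(p_1,1,p_2)}$, and every such $s$
arises from exactly one pair $(r,t)$. By Lemma~\ref{le-link}, the double sum
is therefore $P_{(p_1,1,p_2)}(y)$, which equals $P_{(1,p_1,p_2)}(y)$ by
Theorem~\ref{th-sym}.
\proofend

\end{document}
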